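\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{hyperref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Hd}{\mathbb{H}^{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ropt}{\rho^{*}}
\newcommand{\ras}{\rho^{\mathrm{as}}}

\title{Optimal Locality-Sensitive Hashing in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal exponent of locality-sensitive hashing in high-dimensional hyperbolic space $\Hd$, for every near radius $r>0$ and every approximation factor $c>1$. With $a=\cosh r$ and $b=\cosh(cr)$, the exponent is $(a^2-1)/(2b-2)$ if $a^2\le b$, and $1-(b-a)/(2b-2\sqrt b)$ otherwise. Its worst-case value over $r$ was previously known to lie between $1/c^2$ and $1.59/c$. The formula shows that this value equals the Euclidean exponent $1/c^2$ if and only if $c\ge2$, and that it jumps from $1/2$ to $1/4$ at $c=2$.

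The construction cuts the space into thin shells and matches the shells at random. Between two matched shells, a hyperbolic distance threshold becomes a Euclidean one. We hash each pair of shells with a Euclidean family, after randomly thinning one of the two. For fixed parameters, a hash value is computed in $O(D)$ time.

The matching lower bound holds for all hash families whose collision probabilities are not exponentially small in $D$, a restriction that cannot be dropped. It applies a diffusion inequality to Boolean cubes placed on two horospheres.

Asymmetric families do strictly better: their optimal exponent is $(a-1)/(b-1)$. We also reduce hyperbolic nearest-neighbor search to logarithmically many Euclidean queries, whatever the extent of the input. For $n$ points and any $\rho>1/(2c^2-1)$, this gives query time $O(Dn^\rho)$ with approximation factor $c$ and, simultaneously, additive error $2\log c$.
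\end{abstract}

\section{Introduction}

Near-neighbor search is a central problem in high-dimensional geometry. We are given $n$ points in a metric space and two radii $r<R$. If a query lies within distance $r$ of an input point, we must report an input point within distance $R$. The ratio $c=R/r$ is the approximation factor.

The standard tool for this problem is \emph{locality-sensitive hashing} (LSH)~\cite{IM98}. A random function $h$ on the space is \emph{$(r,R,p_1,p_2)$-sensitive} if any two points at distance at most $r$ receive the same value with probability at least $p_1$, and any two points at distance at least $R$ do so with probability at most $p_2$. Its \emph{exponent} is
\[
    \rho=\frac{\log(1/p_1)}{\log(1/p_2)}.
\]
Such a family leads to a data structure with space about $n^{1+\rho}$ and query time about $n^\rho$. The basic question about a metric space is therefore how small $\rho$ can be.

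In high-dimensional Euclidean space, the answer is $1/c^2$. The upper bound is due to Andoni and Indyk~\cite{AI06}, and the lower bound to O'Donnell, Wu, and Zhou~\cite{OWZ14}. The radius $r$ plays no role, since the space can be rescaled.

Hyperbolic space cannot be rescaled. It is almost flat at small distances and resembles a tree at large distances, so the answer may depend on both radii. Similarity search in this space arises from hyperbolic representations of hierarchical data~\cite{NK17,WC20}. Deng, Gao, Lu, Luo, and Xin~\cite{DGLLX26} recently constructed hyperbolic hash families with exponent at most $1/c$ in the plane and at most $1.59/c$ in higher dimensions. They also showed that the Euclidean lower bound $1/c^2$ carries over through local flatness. This leaves open the optimal exponent, and even its order of decay in $c$. We determine it for every pair of radii.

\paragraph{Main results.}
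Let $\Hd$ be the hyperbolic space of dimension $D\ge2$ and curvature $-1$, with distance $d_H$. For $0<r<R$, put $a:=\cosh r$ and $b:=\cosh R$, and define
\begin{equation}\label{eq:rho}
    \ropt(r,R):=
    \begin{cases}
        \dfrac{a^2-1}{2(b-1)}, & a^2\le b,\\[3mm]
        \dfrac12+\dfrac{a-\sqrt b}{2(b-\sqrt b)}, & a^2>b.
    \end{cases}
\end{equation}
Both expressions equal $1/2$ when $a^2=b$, so $\ropt$ is continuous. Its values lie in $(0,1)$.

\begin{theorem}[Main hashing theorem]\label{thm:upper}
Let $0<r<R$ and $\eps>0$. There are constants $p_1,p_2\in(0,1)$, depending only on $r$, $R$, and $\eps$, such that for every $D\ge2$ the space $\Hd$ has an $(r,R,p_1,p_2)$-sensitive family of exponent at most $\ropt(r,R)+\eps$. A function of the family can be sampled and evaluated in $O_{r,R,\eps}(D)$ time.
\end{theorem}

No family does better in high dimension, regardless of its running time.

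\begin{theorem}[Lower bound for hash families]\label{thm:lower}
Let $0<r<R$ and $\eps>0$. There are $\gamma>0$ and $D_0$ such that, for $D\ge D_0$, every $(r,R,p_1,p_2)$-sensitive family on $\Hd$ with $p_2\ge e^{-\gamma D}$ has exponent at least $\ropt(r,R)-\eps$.
\end{theorem}

As in Euclidean space~\cite{OWZ14}, a condition on $p_2$ is needed. Remark~\ref{rem:tiny} shows that ours is optimal up to the value of $\gamma$. Taking the worst radius gives a bound in terms of $c$ alone.

\begin{corollary}[Worst-case scale]\label{cor:worst}
For $c>1$, put $\bar\rho(c):=\sup_{r>0}\ropt(r,cr)$.
\begin{enumerate}
\item If $c\ge2$, then $\bar\rho(c)=1/c^2$.
\item If $1<c<2$, then $\max\{1/2,\,1/c^2\}<\bar\rho(c)\le1/c$.
\end{enumerate}
In particular, $\bar\rho(2)=1/4$, whereas $\bar\rho(c)\to1/2$ as $c$ increases to $2$.
\end{corollary}

Thus the upper bound $1.59/c$ is improved for every $c$, and the lower bound $1/c^2$ is improved for every $c<2$.

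We next consider \emph{asymmetric} families, which may hash input points and queries by different functions. Define
\[
    \ras(r,R):=\frac{a-1}{b-1}=\frac{\sinh^2(r/2)}{\sinh^2(R/2)}.
\]

\begin{theorem}\label{thm:asym}
Theorems~\ref{thm:upper} and~\ref{thm:lower} hold for asymmetric families with $\ras$ in place of $\ropt$.
\end{theorem}

We always have $\ras<\ropt$. For fixed $1<c<2$ and $r\to\infty$, the asymmetric exponent tends to $0$ and the symmetric exponent tends to $1/2$.

The shells behind these results also give a data structure for nearest-neighbor search, where no radius is prescribed.

\begin{theorem}\label{thm:ann}
Fix $c>1$ and $\rho>1/(2c^2-1)$. Every set $P$ of $n$ points in $\Hd$ has a randomized data structure with space $O(Dn^{1+\rho})$ and query time $O(Dn^\rho)$ that, for each query $q$, returns with probability at least $2/3$ a point $p\in P$ satisfying
\[
    d_H(q,p)\le\min\bigl\{c\,d_H(q,P),\ d_H(q,P)+2\log c\bigr\}.
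\]
The hidden constants depend only on $c$ and $\rho$.
\end{theorem}

\subparagraph{Our approach.}
The starting point is the shell reduction that Park~\cite{Park26} used to construct hyperbolic $k$-center coresets. There, a thin shell is projected onto a representative sphere, on which hyperbolic balls cut out caps. An additive gap between two hyperbolic radii becomes a multiplicative gap between the cap radii, so a Euclidean tool can be applied on the sphere. We move the common center of the shells to infinity. The spheres become horospheres, and the caps become Euclidean balls.

If one point is known to lie in one shell and the other point in another, this reduction turns hyperbolic hashing into Euclidean hashing. That gives the asymmetric exponent. A symmetric function has an additional task: it must also separate far points \emph{within} each of the two shells. In the upper half-space model, two far points of the lower shell can be horizontally closer than a near pair that straddles the shells. We handle them by keeping each point of the lower shell only with a certain probability. A near pair pays this probability once, while a far pair in the lower shell pays it twice. Balancing the thinning against the Euclidean scale, and taking the worst distance between the shells, gives~\eqref{eq:rho}.

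For the lower bound, we put a Boolean cube on each of two horospheres at this worst distance. Collision probabilities become inner products under the noise semigroup of the cube. The far pairs in the lower cube control an initial stretch of the diffusion, and the far pairs between the cubes control the rest.

\subparagraph{Relation to previous work.}
The closest work is that of Deng et al.~\cite{DGLLX26}, who use random hyperplanes in $\mathbb H^2$ and a dimension reduction from $\Hd$ to $\mathbb H^2$. Their lower bound corresponds to the limit $\ropt(r,cr)\to1/c^2$ as $r\to0$. Our Euclidean ingredient is the ball-carving family of Andoni and Indyk~\cite{AI06}. Asymmetric hashing, and its advantage over symmetric hashing, have been studied for inner-product search~\cite{SL14,NS15}.

Our use of the noise semigroup follows O'Donnell, Wu, and Zhou~\cite{OWZ14}. Their proof rests on the log-convexity of noise stability, which is not available for the correlation between two different functions. In its place we use the continuous-time form of an inequality of Sa\u{g}lam~\cite{Sag18}. We include proofs of this form and of the ball-carving estimates, so the results on hashing are self-contained.

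Nearest-neighbor structures are known for hyperbolic spaces of fixed dimension and for related spaces~\cite{KL06,KW24,PV25}, including structures with additive error. Their bounds are not intended for large $D$. Wu and Charikar~\cite{WC20} already answer hyperbolic queries through Euclidean queries in concentric shells, but the number of shells examined depends on the geometry of the instance. Theorem~\ref{thm:ann} needs only $O(\log n)$ shells. It treats the problem as a multiplicatively weighted Euclidean search, which Har-Peled and Kumar~\cite{HK15} studied in fixed dimension, and uses the Euclidean structures of~\cite{AR15,HIM12} as a black box.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and hash families}
A \emph{hash family} on a set is a random function $h$ from that set to a set of labels. Two points $p,q$ \emph{collide} if $h(p)=h(q)$, and these events are assumed to be measurable. An \emph{asymmetric family} is a random pair $(h,h')$, and an ordered pair $(p,q)$ collides if $h(p)=h'(q)$. In both cases, sensitivity and the exponent are defined as in the introduction, with $p_1,p_2\in(0,1)$. Pairs at distance at most $r$ are \emph{near}, and pairs at distance at least $R$ are \emph{far}. Concatenating $j$ independent copies of a family replaces $(p_1,p_2)$ by $(p_1^j,p_2^j)$ and preserves the exponent.

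Logarithms are natural, and $\|\cdot\|$ is the Euclidean norm. Running times refer to a real RAM with floors, square roots, exponentials, logarithms, and uniform and Gaussian samples at unit cost.

\subsection{The upper half-space model}
Put $N:=D-1$. A point of $\Hd$ is a pair $p=(x_p,y_p)$ with \emph{horizontal position} $x_p\in\R^N$ and \emph{height} $y_p>0$. The distance is given by either of the equivalent formulas
\begin{equation}\label{eq:distance}
    \cosh d_H(p,q)=\frac{\|x_p-x_q\|^2+y_p^2+y_q^2}{2y_py_q},
    \qquad
    \sinh\frac{d_H(p,q)}2=\frac{\|p-q\|}{2\sqrt{y_py_q}}.
\end{equation}
Multiplying all coordinates by a positive number is an isometry. Moreover, $d_H(p,q)\ge|\log(y_p/y_q)|$, with equality when $x_p=x_q$. The sets of constant height are \emph{horospheres}.

For a width $\Delta>0$ and $j\in\Z$, the $j$th \emph{shell} consists of the points with $j\Delta\le\log y_p<(j+1)\Delta$. Its representative height is $\bar y_j:=e^{(j+1/2)\Delta}$. A point $p$ of this shell has the projection $\widehat p:=(x_p,\bar y_j)$. Since $d_H(p,\widehat p)\le\Delta/2$, all $p,q\in\Hd$ satisfy
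\begin{equation}\label{eq:projection}
    \bigl|d_H(\widehat p,\widehat q)-d_H(p,q)\bigr|\le\Delta.
\end{equation}

\subsection{Horospheres and Euclidean balls}
Consider the horospheres at heights $1$ and $\lambda$, where $1\le\lambda\le e^r$. Put
\begin{equation}\label{eq:uvw}
    u:=2a\lambda-1-\lambda^2,\qquad v:=2b\lambda-1-\lambda^2,\qquad w:=b-1.
\end{equation}
Then $0\le u<v$ and $w>0$. The next lemma is the horospherical version of the cap representation in~\cite{Park26}.

\begin{lemma}\label{lem:sections}
Let $x,x'\in\R^N$.
\begin{enumerate}
\item The pair $(x,1),(x',\lambda)$ is near if and only if $\|x-x'\|^2\le u$, and far if and only if $\|x-x'\|^2\ge v$.
\item The pair $(x,1),(x',1)$ is far if and only if $\|x-x'\|^2\ge2w$.
\item The pair $(x,\lambda),(x',\lambda)$ is far if and only if $\|x-x'\|^2\ge2w\lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute the heights into the first formula of~\eqref{eq:distance}.
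\end{proof}

We also need the extreme values of these thresholds as $\lambda$ varies.

\begin{lemma}\label{lem:extremal}
For $1\le\lambda\le e^r$, the following statements hold.
\begin{enumerate}
\item We have $u/v\le\ras(r,R)<\ropt(r,R)$. The first inequality is an equality at $\lambda=1$.
\item We have $u\le a^2-1$, with equality at $\lambda=a$.
\item If $u>w$, then $a^2>b$ and
\[
    \frac12+\frac{u-w}{2(v-w)}\le\ropt(r,R).
\]
Conversely, if $a^2>b$, then $\lambda=\sqrt b$ gives $u>w$ and equality.
\item We have $v-w\le w\lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F(m):=(a-m)/(b-m)$ decreases on $m<b$. We have $u/v=F(m)$ for $m=(\lambda+1/\lambda)/2\in[1,a]$, so $u/v\le F(1)=\ras$, with equality at $\lambda=1$. If $a^2\le b$, then $\ropt=\frac{a+1}2\ras>\ras$. If $a^2>b$, then
\[
    1-\ropt=\frac{b-a}{2(b-\sqrt b)}<\frac{b-a}{b-1}=1-\ras,
\]
because the two denominators differ by $(\sqrt b-1)^2$. This proves the first statement. The second follows from $u=a^2-1-(\lambda-a)^2$.

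For the third, put $m:=(\lambda+b/\lambda)/2$. Then $m\ge\sqrt b$, and
\[
    u-w=2\lambda(a-m),\qquad v-w=2\lambda(b-m).
\]
If $u>w$, then $\sqrt b\le m<a$ and $(u-w)/(v-w)=F(m)\le F(\sqrt b)=2\ropt-1$. If $a^2>b$, then $\lambda=\sqrt b$ lies in $[1,a]\subseteq[1,e^r]$ and gives $m=\sqrt b<a$. The last statement follows from $w\lambda^2-(v-w)=b(\lambda-1)^2$.
\end{proof}

\subsection{Euclidean ball carving}
We use the family of Andoni and Indyk~\cite{AI06} at several distances at once, so we record how its collision probability depends on the distance.

\begin{lemma}\label{lem:carving}
Let $0<\eta<1$, and let $\Lambda$ be an integer that is sufficiently large in terms of $\eta$. For every $N\ge1$, there is a hash family $\varphi$ on $\R^N$ such that, for all $x,x'\in\R^N$ and $\tau:=\|x-x'\|^2$,
\begin{align*}
    \Pr[\varphi(x)=\varphi(x')]&\le e^{-(\min\{\tau,1\}-\eta)\Lambda},\\
    \Pr[\varphi(x)=\varphi(x')]&\ge e^{-(\tau+\eta)\Lambda}\qquad\text{if }\tau\le1.
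\end{align*}
Sampling and evaluation take $O_\Lambda(N)$ time.
\end{lemma}

The proof is given in Appendix~\ref{app:carving}.

\section{Two Shells: Ball Carving and Thinning}\label{sec:two}
Fix $1\le\lambda\le e^r$, and let $X_\lambda:=\R^N\times\{1,\lambda\}$. The construction on $X_\lambda$ has a scale parameter $t$ and a thinning parameter $s$. They must satisfy one constraint for each of the three kinds of far pairs in Lemma~\ref{lem:sections}.

\begin{lemma}\label{lem:parameters}
There are $t>0$ and $s\ge0$, with $s=0$ when $\lambda=1$, such that
\begin{equation}\label{eq:constraints}
    tv+s\ge1,\qquad 2tw+2s\ge1,\qquad 2tw\lambda^2\ge1,
\end{equation}
and $tu+s\le\ropt(r,R)$.
\end{lemma}

\begin{proof}
Suppose first that $v\le2w$, which includes the case $\lambda=1$. Take $t:=1/v$ and $s:=0$. Then~\eqref{eq:constraints} holds, and $tu=u/v\le\ropt$ by Lemma~\ref{lem:extremal}(1).

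Suppose next that $v>2w$ and $u\le w$. Take $t:=1/(2w)$ and $s:=0$. Again~\eqref{eq:constraints} holds. Lemma~\ref{lem:extremal}(2) and~\eqref{eq:rho} give
\[
    tu\le\min\left\{\frac12,\frac{a^2-1}{2(b-1)}\right\}\le\ropt.
\]

In the remaining case, $v>2w$ and $u>w$. Take
\[
    t:=\frac1{2(v-w)},\qquad s:=\frac12-tw=\frac{v-2w}{2(v-w)}>0.
\]
The first two constraints hold with equality, and the third is Lemma~\ref{lem:extremal}(4). Finally, $tu+s=\frac12+t(u-w)\le\ropt$ by Lemma~\ref{lem:extremal}(3).
\end{proof}

Let $\eta$, $\Lambda$, and $\varphi$ be as in Lemma~\ref{lem:carving}. Independently of $\varphi$, choose $\theta_0,\ldots,\theta_N$ independently and uniformly in $[0,1)$, and put
\[
    U(x):=\Bigl(\theta_0+\sum_{i=1}^N\theta_i\bigl\lfloor x_i\sqrt{N/w}\bigr\rfloor\Bigr)\bmod1.
\]
A point $(x,1)$ is \emph{kept} if $U(x)<e^{-s\Lambda}$. If $\lambda>1$, all points of height $\lambda$ are kept. Define
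\[
    g_\lambda(x,y):=
    \begin{cases}
        \bigl(1,\varphi(\sqrt t\,x)\bigr), & (x,y)\text{ is kept},\\
        (0,x), & \text{otherwise}.
    \end{cases}
\]
A point that is not kept collides with no other point.

\begin{theorem}[Two-shell family]\label{thm:two}
Under $g_\lambda$, every far pair in $X_\lambda$ collides with probability at most $e^{-(1-\eta)\Lambda}$. Every near pair of the form $(x,1),(x',\lambda)$ collides with probability at least $e^{-(\ropt(r,R)+\eta)\Lambda}$.
\end{theorem}

\begin{proof}
Conditionally on $\theta_1,\ldots,\theta_N$, each $U(x)$ is uniform. If $\|x-x'\|^2\ge2w$, the integer vectors in the definitions of $U(x)$ and $U(x')$ differ. Then $U(x)-U(x')$ modulo $1$ is uniform and is determined by $\theta_1,\ldots,\theta_N$. Hence $U(x)$ and $U(x')$ are independent.

It follows that both points of a far pair at height $1$ are kept with probability $e^{-2s\Lambda}$. For $\lambda>1$, the corresponding probability is $e^{-s\Lambda}$ for a pair at different heights and $1$ for a pair at height $\lambda$. By Lemmas~\ref{lem:sections} and~\ref{lem:carving}, a far pair therefore collides with probability at most $e^{-(E-\eta)\Lambda}$, where $E$ is, respectively,
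\[
    \min\{2tw,1\}+2s,\qquad \min\{tv,1\}+s,\qquad \min\{2tw\lambda^2,1\}.
\]
Each of these numbers is at least $1$ by~\eqref{eq:constraints}.

A near pair $(x,1),(x',\lambda)$ satisfies $t\|x-x'\|^2\le tu\le1$. Both points are kept with probability $e^{-s\Lambda}$; this includes $\lambda=1$, where $s=0$. The pair thus collides with probability at least $e^{-(tu+s+\eta)\Lambda}$, and $tu+s\le\ropt$.
\end{proof}

\section{Combining the Shell Pairs}\label{sec:combine}
Algorithm~\ref{alg:hash} guesses the difference between the shell indices of a near pair. It groups the shells accordingly and applies Theorem~\ref{thm:two} in every group. The guess costs a factor independent of $\Lambda$, whose effect on the exponent vanishes as $\Lambda$ grows.

\begin{algorithm}[ht]
\caption{Hyperbolic locality-sensitive hashing}\label{alg:hash}
\begin{algorithmic}[1]
\Require Radii $r<R$, a shell width $0<\Delta<(R-r)/2$, and $\eta,\Lambda$ as in Lemma~\ref{lem:carving}
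\Ensure A random function $h$ on $\Hd$
\State $r'\gets r+\Delta$, \ $R'\gets R-\Delta$, \ $\ell_0\gets\lfloor r'/\Delta\rfloor$
\State Choose $\ell\in\{0,\ldots,\ell_0\}$ and $\kappa\in\{0,1\}$ independently and uniformly
\State Sample $g_\lambda$ for the radii $r',R'$ and $\lambda=e^{\ell\Delta}$
\Function{$h$}{$p$}
    \State $j\gets\lfloor(\log y_p)/\Delta\rfloor$, \ $i\gets j$
    \If{$\ell\ge1$ and $\lfloor j/\ell\rfloor\not\equiv\kappa\pmod2$}
        \State $i\gets j-\ell$
    \EndIf
    \State \Return $\bigl(i,\,g_\lambda(\widehat p/\bar y_i)\bigr)$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $1\le\lambda\le e^{r'}$, and $\widehat p/\bar y_i$ always lies in $X_\lambda$. Thus $h$ is well defined.

Suppose that $d_H(p,q)\ge R$, and condition on $\ell$ and $\kappa$. If the two points receive different indices $i$, they do not collide. Otherwise, the same isometry is applied to $\widehat p$ and $\widehat q$, whose distance is at least $R'$ by~\eqref{eq:projection}. Theorem~\ref{thm:two} bounds the collision probability by
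\[
    p_2:=e^{-(1-\eta)\Lambda}.
\]

Suppose that $d_H(p,q)\le r$, and let $j\le j'$ be the two shell indices. Then $(j'-j)\Delta\le d_H(\widehat p,\widehat q)\le r'$, so $j'-j\le\ell_0$. With probability at least $1/(2\ell_0+2)$, we have $\ell=j'-j$ and both points receive the index $i=j$. Their images then lie at heights $1$ and $\lambda$. By Theorem~\ref{thm:two}, the collision probability is at least
\[
    p_1:=\frac{e^{-(\ropt(r',R')+\eta)\Lambda}}{2\ell_0+2}.
\]

The exponent is therefore
\[
    \frac{\ropt(r+\Delta,R-\Delta)+\eta}{1-\eta}+\frac{\log(2\ell_0+2)}{(1-\eta)\Lambda}.
\]
By continuity of $\ropt$, it is at most $\ropt(r,R)+\eps$ once we choose $\Delta$ and $\eta$ small and then $\Lambda$ large. None of these choices depends on $D$. The running time follows from Lemma~\ref{lem:carving}.
\end{proof}

\subsection{An asymmetric guarantee}
With two hash functions, each label can be reserved for one shell on each side. Only the first kind of far pair in Lemma~\ref{lem:sections} remains, and thinning is unnecessary.

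\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:asym}]
Keep $r'$, $R'$, and $\ell_0$ as above, and choose $\ell$ uniformly in $\{-\ell_0,\ldots,\ell_0\}$. Define $u,v$ by~\eqref{eq:uvw} for the radii $r',R'$ and $\lambda=e^{|\ell|\Delta}$. For $j\in\Z$, put $\nu_j:=\sqrt v\,\min\{\bar y_j,\bar y_{j+\ell}\}$. For $p$ in shell $j$ and $q$ in shell $j+\ell$, set
\[
    h(p):=\bigl(j,\varphi(x_p/\nu_j)\bigr),\qquad h'(q):=\bigl(j,\varphi(x_q/\nu_j)\bigr).
\]
When the first components agree, \eqref{eq:projection} and Lemma~\ref{lem:sections}(1) show that $\|x_p-x_q\|^2/\nu_j^2$ is at least $1$ if $d_H(p,q)\ge R$, and at most $u/v$ if $d_H(p,q)\le r$. In the latter case, the first components agree with probability $1/(2\ell_0+1)$. By Lemmas~\ref{lem:extremal}(1) and~\ref{lem:carving}, we may take
\[
    p_1:=\frac{e^{-(\ras(r',R')+\eta)\Lambda}}{2\ell_0+1},\qquad p_2:=e^{-(1-\eta)\Lambda}.
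\]
Now choose $\Delta$, $\eta$, and $\Lambda$ as before.
\end{proof}

\section{Lower Bounds for Hash Families}\label{sec:lower}
We show that a finite subset of two horospheres already forces the exponent $\ropt$.

\subsection{A diffusion inequality}
The following lemma is the continuous-time form of Sa\u{g}lam's inequality~\cite{Sag18}. Appendix~\ref{app:diffusion} contains a direct proof.

\begin{lemma}\label{lem:diffusion}
Let $L$ be a finite symmetric matrix with nonnegative off-diagonal entries, and put $T_t:=e^{tL}$. If $f$ and $g$ are unit vectors with nonnegative entries, then
\[
    \langle f,T_sg\rangle\le\langle f,T_tg\rangle^{s/t}\qquad\text{for }0<s\le t.
\]
\end{lemma}

Fix $\beta>0$. Let $(\sigma_t)_{t\ge0}$ be the random walk on $\{0,1\}^N$ that starts at a uniform vertex and flips each coordinate independently at rate $\beta$. Let $(A,B)$ be a random pair of labelings of the cube, independent of the walk, and define
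\[
    K_{AA}(t):=\Pr[A(\sigma_0)=A(\sigma_t)],\qquad K_{AB}(t):=\Pr[A(\sigma_0)=B(\sigma_t)].
\]

\begin{lemma}\label{lem:labelings}
Let $u',v',w'>0$.
\begin{enumerate}
\item If $u'\le v'$, then $K_{AB}(u')\le K_{AB}(v')^{u'/v'}$.
\item If $u'\le w'$, then $K_{AB}(u')\le K_{AA}(2w')^{u'/(2w')}$.
\item If $w'<u'<v'$ and $\alpha:=(u'-w')/(v'-w')$, then
\[
    K_{AB}(u')\le K_{AB}(v')^{\alpha}\,K_{AA}(2w')^{(1-\alpha)/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Equality of labels defines a random partition of the disjoint union of two copies of the cube, the first labeled by $A$ and the second by $B$. Let $\Omega$ be the finite set of triples $(\Pi,S,\sigma)$, where $\Pi$ is a partition, $S$ is one of its classes, and $\sigma\in\{0,1\}^N$. Set $f(\Pi,S,\sigma):=\sqrt{2^{-N}\Pr[\Pi]}$ if the first copy of $\sigma$ belongs to $S$, and $f(\Pi,S,\sigma):=0$ otherwise. Define $g$ in the same way from the second copy. Each vertex belongs to exactly one class, so $f$ and $g$ are unit vectors in $\R^\Omega$.

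Let $L$ be the generator of the walk, acting on the coordinate $\sigma$. It satisfies the hypothesis of Lemma~\ref{lem:diffusion}, and
\[
    K_{AB}(t)=\langle f,T_tg\rangle,\qquad K_{AA}(2t)=\langle f,T_{2t}f\rangle=\|T_tf\|^2.
\]
The first statement is now Lemma~\ref{lem:diffusion}. For the second, the Cauchy--Schwarz inequality gives $K_{AB}(u')\le\|T_{u'}f\|=K_{AA}(2u')^{1/2}$. Lemma~\ref{lem:diffusion}, with both vectors equal to $f$, gives $K_{AA}(2u')\le K_{AA}(2w')^{u'/w'}$.

For the third, put $M:=\|T_{w'}f\|=K_{AA}(2w')^{1/2}>0$. The vector $\widetilde f:=T_{w'}f/M$ is a nonnegative unit vector, so
\[
    \frac{K_{AB}(u')}M=\langle\widetilde f,T_{u'-w'}g\rangle
    \le\langle\widetilde f,T_{v'-w'}g\rangle^\alpha=\left(\frac{K_{AB}(v')}M\right)^{\alpha}.
\]
Multiplying by $M$ proves the claim.
\end{proof}

\subsection{A two-horosphere lower bound}
We embed the cube so that the elapsed time of the walk approximates the squared horizontal distance traveled.

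\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\lambda:=\min\{a,\sqrt b\}$, and define $u,v,w$ by~\eqref{eq:uvw}. By Lemma~\ref{lem:extremal}, we have $0<u\le w$ if $a^2\le b$, and $w<u<v$ if $a^2>b$. For small $\delta>0$, the numbers
\[
    u':=u-\delta,\qquad v':=v+\delta,\qquad w':=w+\delta
\]
satisfy the same inequalities. Set
\[
    \rho':=\frac{u'}{2w'}\quad\text{if }a^2\le b,
    \qquad
    \rho':=\frac12+\frac{u'-w'}{2(v'-w')}\quad\text{if }a^2>b.
\]
Then $0<\rho'<1$. The equality cases of Lemma~\ref{lem:extremal} show that $\rho'\to\ropt$ as $\delta\to0$. Fix $\delta$ so that $\rho'\ge\ropt-\eps/2$. Next fix $\beta>0$ so that $\beta t^2\le\delta/2$ for each $t\in\{u',v',2w'\}$.

Embed the cube by $x(\sigma):=\sigma/\sqrt{\beta N}$. The Hamming distance between $\sigma_0$ and $\sigma_t$ is binomial with $N$ trials and success probability $(1-e^{-2\beta t})/2$. Hence the mean of $\|x(\sigma_0)-x(\sigma_t)\|^2$ lies in $[t-\beta t^2,t]$. For each of the three times above, Hoeffding's inequality gives
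\begin{equation}\label{eq:concentration}
    \Pr\Bigl[\,\bigl|\,\|x(\sigma_0)-x(\sigma_t)\|^2-t\,\bigr|>\delta\Bigr]\le\xi:=2e^{-N\beta^2\delta^2/2}.
\end{equation}
Put $\gamma:=\beta^2\delta^2/8$, and let $D$ be large enough that $\sqrt\xi\le e^{-\gamma D}\le1/4$.

Let $h$ be $(r,R,p_1,p_2)$-sensitive with $p_2\ge e^{-\gamma D}$. If $p_2>1/2$, concatenate independent copies until $1/4<p_2\le1/2$. We may thus assume that $\sqrt\xi\le p_2\le1/2$. Define
\[
    A(\sigma):=h\bigl(x(\sigma),1\bigr),\qquad B(\sigma):=h\bigl(x(\sigma),\lambda\bigr).
\]
Lemma~\ref{lem:sections} and~\eqref{eq:concentration} imply
\begin{equation}\label{eq:kernels}
    K_{AB}(u')\ge(1-\xi)p_1,\qquad K_{AB}(v')\le p_2+\xi,\qquad K_{AA}(2w')\le p_2+\xi.
\end{equation}
Apply Lemma~\ref{lem:labelings}(2) if $a^2\le b$, and Lemma~\ref{lem:labelings}(3) otherwise. Either way,
\[
    (1-\xi)p_1\le(p_2+\xi)^{\rho'}\le(1+\sqrt\xi)\,p_2^{\rho'}.
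\]
Taking logarithms and using $p_2\le1/2$, we obtain
\[
    \frac{\log(1/p_1)}{\log(1/p_2)}\ge\rho'+\frac{\log(1-\sqrt\xi)}{\log2}.
\]
The right-hand side is at least $\ropt-\eps$ for all sufficiently large $D$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:asym}]
Repeat the argument with $\lambda:=1$, $\rho':=u'/v'$, $A(\sigma):=h(x(\sigma),1)$, and $B(\sigma):=h'(x(\sigma),1)$. Now $\rho'\to u/v=\ras$ as $\delta\to0$. The first two inequalities of~\eqref{eq:kernels} remain valid, and Lemma~\ref{lem:labelings}(1) gives $(1-\xi)p_1\le(p_2+\xi)^{\rho'}$. The rest is unchanged.
\end{proof}

\begin{remark}[Very small collision probabilities]\label{rem:tiny}
Put $\Delta:=(R-r)/5$, and partition $\Hd$ into the Voronoi cells of a maximal $\Delta$-separated set. Join two cells if their sites are within distance $r+2\Delta$. A volume comparison bounds the degree of this graph by $e^{O_{r,R}(D)}$, so its edges split into $e^{O_{r,R}(D)}$ matchings. Choose one matching uniformly, merge the matched cells, and hash each point to its cell. Every cell has diameter at most $r+4\Delta<R$. Far pairs therefore never collide, while near pairs collide with probability at least $e^{-O_{r,R}(D)}$. Taking $p_2=e^{-\gamma D}$ gives exponent $O_{r,R}(1/\gamma)$, so Theorem~\ref{thm:lower} cannot hold with arbitrarily large $\gamma$.
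\end{remark}

Corollary~\ref{cor:worst} follows from~\eqref{eq:rho} by the calculation in Appendix~\ref{app:worst}.

\section{Nearest Neighbors in Hyperbolic and Euclidean Spaces}\label{sec:ann}
We now regard the points of $\Hd$ as vectors in $\R^D$. By~\eqref{eq:distance}, a hyperbolic nearest neighbor of $q$ minimizes the \emph{score}
\[
    S_q(p):=\frac{\|p-q\|}{\sqrt{y_p}}=2\sqrt{y_q}\,\sinh\frac{d_H(p,q)}2.
\]
Inside a thin shell the denominator is almost constant, so one Euclidean query suffices. The input may, however, occupy as many as $n$ shells. We show that only logarithmically many need to be searched. A \emph{Euclidean $C$-structure} for a set returns a point of the set whose Euclidean distance to the query is at most $C$ times the minimum.

\begin{theorem}[Radius-independent reduction]\label{thm:reduction}
Let $P\subseteq\Hd$ have $n\ge2$ points, let $C\ge1$, and let $0<\eps\le1/3$. Suppose that Euclidean $C$-structures are available for $P$ and for its intersection with each occupied shell of width $\eps$. With $O(n\log n)$ additional space, one can find for any query $q$ a point $p\in P$ with
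\begin{equation}\label{eq:sinh}
    \sinh\frac{d_H(q,p)}2\le(1+3\eps)\,C\,\sinh\frac{d_H(q,P)}2.
\end{equation}
A query makes $J=O(\eps^{-1}\log(Cn/\eps))$ Euclidean queries, all at $q$, and takes $O(DJ)$ further time. The additional data can be computed in $O(Dn^2)$ time.
\end{theorem}

\begin{proof}
Order $P$ by increasing height, breaking ties arbitrarily. The \emph{parent} of $p$ is a Euclidean nearest point among those later than $p$, and $e(p)$ is its Euclidean distance from $p$. For the last point, put $e(p):=\infty$. A later point $p'$ is \emph{local} to $p$ if $\|p'-p\|<ne(p)/\eps$, and \emph{remote} otherwise. We store a highest local point $m(p)$ and a remote point $f(p)$ minimizing $S_p$, whenever they exist. For every $i$, we also store the $2^i$th ancestor of $p$, if any, and the longest edge on the path to it. Finally, we store the occupied shells in sorted order. Direct computation gives the stated space and preprocessing bounds.

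Given $q$, query the structure for $P$. Let $z$ be the answer, and put $\delta:=\|q-z\|$. If $\delta=0$, return $z$. Otherwise, let $o$ be the first point with $e(o)>\delta$ on the path from $z$ to the root. The stored ancestors locate $o$ in $O(\log n)$ time. The path from $z$ to $o$ has fewer than $n$ edges, each of length at most $\delta$. Thus
\begin{equation}\label{eq:coarse}
    \|q-o\|\le n\delta\le Cn\,\|q-p'\|\qquad\text{for every }p'\in P.
\end{equation}
Put $W:=(4Cn^2/\eps)^2$. Query each occupied shell that meets the height interval $[y_o/W,y_o]$ or, if $m(o)$ exists, the interval $[y_{m(o)}/W,y_{m(o)}]$. There are $O(\eps^{-1}\log W)$ such shells. Among their answers and $f(o)$, return a point of least score $S_q$.

Let $p^*$ be a hyperbolic nearest neighbor of $q$. If its shell is queried, the answer has score at most $Ce^{\eps/2}S_q(p^*)$, which implies~\eqref{eq:sinh}. We distinguish three cases.

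Suppose that $p^*$ is not later than $o$. Then $y_{p^*}\le y_o$. The inequality $S_q(p^*)\le S_q(o)$ and~\eqref{eq:coarse} give $y_{p^*}\ge y_o/(Cn)^2$, so the shell of $p^*$ is queried.

Suppose that $p^*$ is local to $o$. Then $y_{p^*}\le y_{m(o)}$. By~\eqref{eq:coarse} and $\delta<e(o)$,
\[
    e(o)\le\|o-p^*\|\le2Cn\,\|q-p^*\|,
    \qquad
    \|q-m(o)\|\le n\delta+\frac{ne(o)}\eps\le\frac{2ne(o)}\eps.
\]
Hence $\|q-m(o)\|\le\sqrt W\,\|q-p^*\|$. Since $S_q(p^*)\le S_q(m(o))$, we get $y_{p^*}\ge y_{m(o)}/W$. Again the shell of $p^*$ is queried.

Suppose that $p^*$ is remote from $o$. Every remote point $p'$ satisfies $\|q-o\|\le ne(o)\le\eps\|p'-o\|$, and therefore $(1-\eps)S_o(p')\le S_q(p')\le(1+\eps)S_o(p')$. It follows that
\[
    S_q(f(o))\le\frac{1+\eps}{1-\eps}\,S_q(p^*)\le(1+3\eps)S_q(p^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ann}]
We use the near-neighbor structure of Andoni and Razenshteyn~\cite{AR15}, combined with the reduction from nearest to near neighbors in~\cite{HIM12}. For fixed $C>1$ and $\rho'>1/(2C^2-1)$, this gives a Euclidean $C$-structure on $n$ points with space $O(Dn^{1+\rho'})$, query time $O(Dn^{\rho'})$, and success probability at least $2/3$ on each fixed query.

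Choose $C$, $\eps$, and $\rho'$ with $(1+3\eps)C\le c$ and $1/(2C^2-1)<\rho'<\rho$. Theorem~\ref{thm:reduction} uses at most $n+1$ structures, holding $2n$ points in total. Keep $O(\log n)$ independent copies of each and use the closest answer. By a union bound, all structures are then correct at $q$ with probability at least $2/3$. The logarithmic factors are absorbed by $n^{\rho-\rho'}$. Finally, every $t\ge0$ satisfies
\[
    c\sinh t\le\min\{\sinh(ct),\ \sinh(t+\log c)\}.
\]
With $t=d_H(q,P)/2$, this turns~\eqref{eq:sinh} into the two stated guarantees.
\end{proof}

Conversely, on the horosphere of height $1$ we have $\sinh(d_H(p,q)/2)=\|x_p-x_q\|/2$. A hyperbolic structure with a guarantee of the form~\eqref{eq:sinh} therefore solves Euclidean nearest-neighbor search in $\R^{D-1}$ with the same factor.

\section{Conclusion}
We determined the optimal exponent of locality-sensitive hashing in high-dimensional hyperbolic space for all radii $r<R$. It is $\ropt(r,R)$ for symmetric families and $\ras(r,R)$ for asymmetric families. Symmetric hashing achieves the Euclidean exponent at every scale precisely when $c\ge2$.

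Both the construction and the lower bound reduce to two horospheres. The hardest ratio between their heights is $\min\{\cosh r,\sqrt{\cosh R}\}$. The gap between the two exponents comes from far pairs on the lower horosphere, which only a symmetric family has to separate.

Two quantitative questions remain open. The constants in Theorem~\ref{thm:upper} grow quickly as $\eps\to0$, and we do not know the best exponent for a prescribed value of $p_2$. Also, the reduction of Theorem~\ref{thm:reduction} uses quadratic preprocessing time, and it would be useful to match the preprocessing time of the Euclidean structures.

\appendix

\section{Proof of Lemma~\ref{lem:carving}}\label{app:carving}

\subparagraph{Construction.}
Put $k:=\Lambda^2$. Let $G$ be a $k\times N$ matrix of independent centered Gaussian entries with variance $8/(k\Lambda)$. Choose independent uniform shifts $z_1,\ldots,z_M\in[0,4)^k$. The $i$th shift \emph{covers} a point of $\R^k$ if the point lies in an open unit ball centered in $z_i+4\Z^k$. Take $M$, depending only on $k$, so that each fixed point is covered by some shift with probability at least $1/2$.

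The label $\varphi(x)$ consists of the index of the first shift covering $Gx$ and the lattice index of the ball containing $Gx$. If no shift covers $Gx$, the label is $(\bot,x)$, which no other point receives. The nearest center of each shift is found by rounding, so sampling and evaluation take $O(kN+kM)$ time.

\subparagraph{Collisions after projection.}
Both bounds are trivial for $x=x'$, so assume that $x\ne x'$. Condition on $G$, and put $\delta:=\|Gx-Gx'\|$. Let $V(\delta)$ be the volume of the intersection of two unit balls with centers at distance $\delta$, divided by the volume of one ball. If $\delta\ge2$, then $V(\delta)=0$ and no collision is possible. If $\delta<2$, a shift that covers both points covers them with the same ball. Given that some shift covers at least one of them, the first such shift covers both with probability $V(\delta)/(2-V(\delta))$. Consequently,
\begin{equation}\label{eq:overlap}
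    V(\delta)/4\le\Pr[\varphi(x)=\varphi(x')\mid G]\le V(\delta).
\end{equation}

For $\delta<2$, the intersection lies in a ball of radius $\sqrt{1-\delta^2/4}$. Hence $V(\delta)\le e^{-k\delta^2/8}$ for all $\delta$. If $\delta^2\le16/\Lambda$ and $\Lambda$ is large, then
\[
    V(\delta)=\frac{\int_{\delta/2}^1(1-s^2)^{(k-1)/2}\,ds}{\int_0^1(1-s^2)^{(k-1)/2}\,ds}
    \ge\frac1k\left(1-\Bigl(\frac\delta2+\frac1k\Bigr)^2\right)^{k/2}
    \ge e^{-k\delta^2/8-O(\log\Lambda)}.
\]
The last step uses $\log(1-y)\ge-y-y^2$ for $0\le y\le1/2$, together with $k\delta^4=O(1)$.

\subparagraph{Averaging over the projection.}
We have $\delta^2=8\tau Z/\Lambda$, where $kZ$ is chi-squared with $k$ degrees of freedom. Thus $k\delta^2/8=\Lambda\tau Z$. The standard chi-squared tail bound gives
\[
    \Pr[\,|Z-1|>\eta/2\,]\le2e^{-k\eta^2/32}\le e^{-\Lambda}
\]
for large $\Lambda$. By~\eqref{eq:overlap}, the collision probability is at most
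\[
    e^{-(1-\eta/2)\tau\Lambda}+e^{-\Lambda}\le2e^{-(\min\{\tau,1\}-\eta/2)\Lambda}.
\]
If $\tau\le1$, then $|Z-1|\le\eta/2$ implies $\delta^2\le16/\Lambda$. The collision probability is then at least $e^{-(\tau+\eta/2)\Lambda-O(\log\Lambda)}$. Both claims follow once $\Lambda$ is sufficiently large in terms of $\eta$. \qed

\section{Proof of the Diffusion Inequality}\label{app:diffusion}
We prove Lemma~\ref{lem:diffusion}. As in~\cite{Sag18}, the argument is based on relative entropy. By continuity, we may assume that all entries of $f$ and $g$ are positive. Adding a large multiple of the identity makes $L$ nonnegative. Hence $T_t$ has nonnegative entries and a positive diagonal, and it preserves positivity. Put $m(t):=\langle f,T_tg\rangle>0$. It suffices to show that
\begin{equation}\label{eq:differential}
    t\,m'(t)\ge m(t)\log m(t)\qquad\text{for all }t>0,
\end{equation}
because this says that $t^{-1}\log m(t)$ is nondecreasing.

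Fix $t$, and write $m:=m(t)$. For $0\le s\le t$, put
\[
    \phi:=T_sf,\qquad\psi:=T_{t-s}g,\qquad H(s):=\sum_i\phi_i\psi_i\log\frac{\phi_i}{\psi_i}.
\]
Since $L$ is symmetric, $\langle\phi,\psi\rangle=m$ and $\langle L\phi,\psi\rangle=\langle\phi,L\psi\rangle=m'(t)$ for every $s$. Using $\partial_s\phi=L\phi$ and $\partial_s\psi=-L\psi$, we obtain
\begin{align*}
    H'(s)&=2m'(t)+\sum_{i,j}L_{ij}(\psi_i\phi_j-\phi_i\psi_j)\log\frac{\phi_i}{\psi_i}\\
    &=2m'(t)+\sum_{i<j}L_{ij}(\psi_i\phi_j-\phi_i\psi_j)\log\frac{\phi_i\psi_j}{\psi_i\phi_j}.
\end{align*}
Every term of the last sum is nonpositive, so $H(t)-H(0)\le2t\,m'(t)$.

For each $s$, the numbers $\mu_i:=\phi_i\psi_i/m$ form a probability vector. At $s=0$, we have $\phi_i/\psi_i=f_i^2/(m\mu_i)$. Jensen's inequality and $\|f\|=1$ give
\[
    H(0)=m\sum_i\mu_i\log\frac{f_i^2}{\mu_i}-m\log m\le-m\log m.
\]
At $s=t$, we have $\phi_i/\psi_i=m\mu_i/g_i^2$, and the same argument gives $H(t)\ge m\log m$. Therefore $2m\log m\le H(t)-H(0)\le2t\,m'(t)$, which is~\eqref{eq:differential}. \qed

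\section{Proof of Corollary~\ref{cor:worst}}\label{app:worst}
Let $R=cr$. If $c\ge2$, then $b\ge\cosh2r=2a^2-1\ge a^2$. Convexity of $\sinh$ on $[0,\infty)$ gives
\[
    \ropt(r,cr)=\left(\frac{\sinh r}{2\sinh(cr/2)}\right)^2\le\frac1{c^2},
\]
and the left-hand side tends to $1/c^2$ as $r\to0$. This proves the first statement.

Now let $1<c<2$. If $a^2\le b$, then $\ropt\le1/2<1/c$. Otherwise, write $a=b^\theta$ with $1/2<\theta<1$. Since $\log\cosh$ is convex and vanishes at $0$, we have $\theta\le1/c$. Convexity of $\theta\mapsto b^\theta$ gives $a-\sqrt b\le(2\theta-1)(b-\sqrt b)$, and hence $\ropt\le\theta\le1/c$.

For large $r$, we have $\cosh^2r>\cosh(cr)$, so $\ropt(r,cr)>1/2$. This gives $\bar\rho(c)>1/2$, which completes the proof when $c\ge\sqrt2$. If $c<\sqrt2$, then $a^2>b$ also holds for small $r$. The expansions
\[
    b-a=\frac{(c^2-1)r^2}2\left(1+\frac{c^2+1}{12}r^2+O(r^4)\right),
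    \qquad
    2(b-\sqrt b)=\frac{c^2r^2}2\left(1+\frac{5c^2}{24}r^2+O(r^4)\right)
\]
then yield
\[
    1-\ropt(r,cr)=\frac{b-a}{2(b-\sqrt b)}=\left(1-\frac1{c^2}\right)\left(1-\frac{3c^2-2}{24}r^2+O(r^4)\right).
\]
Thus $\ropt(r,cr)>1/c^2$ for all sufficiently small $r>0$. \qed

\end{document}
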